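\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\hav}{\overline h}
\newcommand{\tb}{\tilde\beta}

\begin{document}

\title[The lower bound theorem for balanced manifolds]{A short proof of the generalized lower bound theorem for balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juhnke-Kubitzke, Murai, Novik, and Sawaske proved a generalized lower bound theorem for balanced homology manifolds whose links have the weak Lefschetz property. We obtain their inequality from the Euler characteristic of one subcomplex of a simplicial chain complex. The only commutative algebra required is the exactness of the Koszul complex of a polynomial ring. The same argument treats manifolds with and without boundary, and it removes the orientability assumption from the case with boundary. It also shortens the characterization of equality in degree two.
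\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on the face numbers of a simplicial complex are most easily stated in terms of its $h$-numbers. For a complex of dimension $d-1$ with $f_j$ faces of dimension $j$, these are
\begin{equation}\label{eq:h}
h_i=\sum_{j=0}^i(-1)^{i-j}\binom{d-j}{i-j}f_{j-1}.
\end{equation}
Stanley \cite{St80} proved that $h_0\le h_1\le\cdots\le h_{\lfloor d/2\rfloor}$ for the boundary of every simplicial $d$-polytope. More is true if the complex is balanced, meaning that its graph has a proper coloring with $d$ colors. The next result was conjectured by Klee and Novik \cite{KN16} and is due to Juhnke-Kubitzke and Murai \cite{JM18}.

\begin{theorem}
The boundary of a balanced simplicial $d$-polytope satisfies $h_\ell/\binom d\ell\ge h_{\ell-1}/\binom d{\ell-1}$ for $1\le\ell\le\lfloor d/2\rfloor$.
\end{theorem}

For manifolds the Betti numbers enter. Let $\Delta$ be a homology manifold of dimension $d-1$ over a field $\FF$. If $\Delta$ is closed, we take $\partial\Delta$ to be void, so that the invariants of $(\Delta,\partial\Delta)$ are those of $\Delta$. For $i<d$ put
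\[
h''_i(\Delta,\partial\Delta)=h_i(\Delta,\partial\Delta)-\binom di\sum_{j=1}^i(-1)^{i-j}\tb_{j-1}(\Delta,\partial\Delta).
\]
Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $\Delta$ be a balanced $\FF$-homology manifold of dimension $d-1$, with or without boundary, and let $1\le \ell\le\lfloor d/2\rfloor$. If the links of all faces of codimension $2\ell-1$ have the weak Lefschetz property, then
\[
\frac{h''_\ell(\Delta,\partial\Delta)}{\binom d\ell}\ \ge\ \frac{h''_{\ell-1}(\Delta,\partial\Delta)}{\binom d{\ell-1}}+\tb_{\ell-1}(\Delta,\partial\Delta).
\]
\end{theorem}

For closed manifolds, and for orientable manifolds with boundary, this is the main theorem of Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite[Theorem 1.3]{JMNS18}. The non-orientable case with boundary is part of a conjecture in Section 8.2 of their paper. We also recover their second theorem.

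\begin{theorem}[{\cite[Theorem 1.4]{JMNS18}}]\label{two}
A balanced closed $\FF$-homology manifold $\Delta$ of dimension $d-1\ge3$ satisfies
\[
2h_2(\Delta)-(d-1)h_1(\Delta)\ge4\binom d2\big(\tb_1(\Delta)-\tb_0(\Delta)\big).
\]
For $d\ge5$, equality holds exactly when every connected component of $\Delta$ belongs to the balanced Walkup class.
\end{theorem}

The proof in \cite{JMNS18} develops multigraded forms of theorems of Schenzel and Goto on Buchsbaum modules and combines them with the duality theorem of \cite{MNY17}. Non-orientable closed manifolds require a second argument, based on canonical modules and their local cohomology. Oba \cite{Ob24} later generalized the closed case in characteristic two, with no Lefschetz hypothesis. He uses anisotropy together with multigraded forms of results of Schenzel and of Novik and Swartz.

Our proof uses no local cohomology, canonical modules, or Cohen--Macaulay theory. For each set $S$ of $2\ell-1$ colors we consider a chain complex whose Euler characteristic is, up to sign, the difference $h_\ell-h_{\ell-1}$ of the subcomplex with colors in $S$. It lies inside the simplicial chain complex of $(\Delta,\partial\Delta)$ with coefficients in $\bigwedge^\ell\FF^{2\ell}$. We show that this inclusion is bijective on homology below dimension $\ell-1$ and surjective in dimension $\ell-1$. Counting dimensions and averaging over $S$ gives the theorem.

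Several ingredients are borrowed. Averaging over sets of colors goes back to Goff, Klee, and Novik \cite{GKN11}, and the use of $2\ell-1$ colors and of the corresponding links comes from \cite{JM18,JMNS18}. Our chain complex is a form of Ishida's complex (see \cite{Od91}) and of the skeletal chain complex of Tay and Whiteley \cite{TW00}. The auxiliary complex of polynomial rings is familiar from Billera's work on splines \cite{Bi88}. Adiprasito and Yashfe \cite{AY21} replace local cohomology by a similar double complex, and Lemma~\ref{local}(i) is close to a vanishing theorem of Ayzenberg \cite[Section 3]{Ay17}. What we add is the comparison in Proposition~\ref{key}, and the observation that it suffices.

Section 2 fixes notation. Section 3 introduces the chain complexes, and Section 4 proves Theorem~\ref{main}. Section 5 treats the equality part of Theorem~\ref{two}, and Section 6 contains further remarks.

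\section{Combinatorial and algebraic preliminaries}

Here we collect the definitions and the elementary facts that we need. Extending the field affects none of our hypotheses or conclusions, so we assume that $\FF$ is infinite.

\subsection{Face numbers of balanced complexes}
Let $\Delta$ be a finite simplicial complex and $\Gamma$ a subcomplex, possibly void. We identify the pair $(\Delta,\Gamma)$ with the \textbf{relative complex} $\Phi=\Delta\setminus\Gamma$, and write $f_j(\Phi)$ for its number of $j$-dimensional faces. The chain complex $C(\Phi)$ over $\FF$ has the oriented faces of $\Phi$ as a basis, including the empty face if it lies in $\Phi$. Its homology is $\tilde H_i(\Phi)$, of dimension $\tb_i(\Phi)$. The \textbf{link} in $\Phi$ of a face $\sigma\in\Delta$ is
\[
\Phi^\sigma=\{\tau:\ \tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Phi\}=\lk_\Delta(\sigma)\setminus\lk_\Gamma(\sigma).
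\]

Suppose that the graph of $\Delta$ is properly colored with the colors $[d]=\{1,\dots,d\}$. Define $h_i(\Phi)$ by \eqref{eq:h} and put $\hav_i(\Phi)=h_i(\Phi)/\binom di$. For $S\subseteq[d]$, let $\Phi_S$ consist of the faces of $\Phi$ all of whose colors lie in $S$. The numbers $h_i(\Phi_S)$ and $\hav_i(\Phi_S)$ are computed with $|S|$ in place of $d$.

\begin{lemma}\label{average}
For $i\le m\le d$, the number $\hav_i(\Phi)$ is the average of $\hav_i(\Phi_S)$ over all $m$-element sets $S\subseteq[d]$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $\hav_i=\sum_j(-1)^{i-j}\binom ij f_{j-1}/\binom dj$. The quotient $f_{j-1}(\Phi)/\binom dj$ is the mean number of faces per set of $j$ colors, so it is the average of $f_{j-1}(\Phi_S)/\binom mj$.
\end{proof}

\subsection{Homology manifolds}
A pure $(d-1)$-dimensional complex $\Delta$ is a \textbf{closed $\FF$-homology manifold} if the link of each nonempty face $\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$. For a \textbf{manifold with boundary} we also allow acyclic links. The faces with acyclic links, together with $\emptyset$, must then form a closed $\FF$-homology manifold $\partial\Delta$ of dimension $d-2$. In both cases we write $\Psi=\Delta\setminus\partial\Delta$. The long exact sequence of the pair $(\lk_\Delta(\sigma),\lk_{\partial\Delta}(\sigma))$ shows that for every nonempty $\sigma\in\Delta$,
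\begin{equation}\label{eq:links}
\tilde H_i(\Psi^\sigma)\cong\begin{cases}\FF&\text{if }i=d-1-|\sigma|,\\0&\text{otherwise.}\end{cases}
\end{equation}
The link $L=\lk_\Delta(\sigma)$ is a homology sphere or ball, and a generator in \eqref{eq:links} is called a \textbf{fundamental cycle}. It has a nonzero coefficient on every facet of $L$, because any two facets are connected through interior ridges and each interior ridge lies in exactly two facets.

\subsection{Weak Lefschetz property}
A face of codimension $2\ell-1$ has $d-2\ell+1$ vertices, and its link $L$ has dimension $2\ell-2$. The \textbf{Stanley--Reisner ring} $\FF[L]$ is the quotient of a polynomial ring in variables $x_v$ by the monomials whose supports are not faces of $L$. The link has the \textbf{weak Lefschetz property} (WLP) if there are a linear system of parameters $\Theta=\theta_1,\dots,\theta_{2\ell-1}$ and a linear form $\omega$ such that multiplication by $\omega$ maps $(\FF[L]/(\Theta))_{\ell-1}$ onto $(\FF[L]/(\Theta))_\ell$.

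We use only the consequence that some $2\ell$ linear forms generate an ideal containing $\FF[L]_\ell$. This is a maximal rank condition, so it also holds for $2\ell$ generic linear forms.

\section{Skeletal chain complexes}

In this section we define the chain complexes used in the proof and compare their homology. Let $\Delta$ and $\ell$ be as in Theorem~\ref{main}. Fix a set $S$ of $2\ell-1$ colors and put $T=[d]\setminus S$.

Let $A$ be the polynomial ring in the variables $x_v$, where $v$ ranges over the vertices with colors in $S$. For $\tau\in\Delta$ let $A_\tau=A/(x_v:v\notin\tau)$, a polynomial ring in at most $2\ell-1$ variables. Put $U=\FF^{2\ell}$ and $E=\bigwedge^\ell U$, and choose a generic linear map $\theta:U\to A_1$. It has the following two properties.
\begin{itemize}
\item[(G1)] For every $\tau\in\Delta$, the induced map $U\to(A_\tau)_1$ is onto.
\item[(G2)] If $L$ is the link of a face with color set $T$, then $(\FF[L]/\theta(U)\FF[L])_\ell=0$.
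\end{itemize}
Let $U_\tau$ be the kernel of the map in (G1). It depends only on the vertices of $\tau$ with colors in $S$, and it grows when $\tau$ shrinks. Hence, for any relative complex $\Phi$ whose faces lie in $\Delta$,
\[
R(\Phi)=\bigoplus_{\tau\in\Phi}\tau\otimes{\textstyle\bigwedge^\ell}U_\tau
\]
is a subcomplex of $C(\Phi)\otimes E$. We call it the \textbf{skeletal complex} of $\Phi$. A face of $\Phi_S$ with $j$ vertices contributes a summand of dimension $\binom{2\ell-j}{\ell}$. So $R(\Phi_S)$ vanishes above dimension $\ell-1$, and \eqref{eq:h} and Pascal's rule give
\begin{equation}\label{eq:euler}
\begin{aligned}
h_\ell(\Phi_S)-h_{\ell-1}(\Phi_S)&=\sum_{j=0}^\ell(-1)^{\ell-j}\binom{2\ell-j}{\ell}f_{j-1}(\Phi_S)\\
&=\sum_{i=-1}^{\ell-1}(-1)^{\ell-1-i}\dim H_i(R(\Phi_S)).
\end{aligned}
\end{equation}

To compute the homology of $R(\Phi)$ we use the complex of graded $A$-modules
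\[
G(\Phi)=\bigoplus_{\tau\in\Phi}\tau\otimes A_\tau .
\]
Its differential is the simplicial boundary combined with the surjections $A_\tau\to A_\sigma$ for $\sigma\subset\tau$. From now on, ``position'' refers to the homological index and ``degree'' to the grading of modules. We write $M[k]$ for the complex with $M[k]_i=M_{i-k}$.

For a bounded complex $M$ of graded $A$-modules, let $K(M)$ be the degree $\ell$ part of its Koszul complex with respect to $\theta$. Thus $K(M)$ is the total complex of the double complex with terms $\bigwedge^jU\otimes(M_i)_{\ell-j}$ in position $i+j$. Its two differentials are that of $M$ and
\[
u_1\wedge\dots\wedge u_j\otimes m\ \longmapsto\ \sum_{k=1}^j(-1)^{k-1}u_1\wedge\dots\wedge\widehat{u_k}\wedge\dots\wedge u_j\otimes\theta(u_k)m .
\]
The functor $K$ is exact. Taking homology first in the direction of $M$ shows that if $H_i(M)=0$ for all $i<n$, then
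\begin{equation}\label{eq:K}
H_i(K(M))=0\ \text{ for } i<n,\qquad H_n(K(M))\cong\big(H_n(M)/\theta(U)H_n(M)\big)_\ell .
\end{equation}
For $M=G(\Phi)$ the terms with $j=\ell$ form a copy of $C(\Phi)\otimes E$, and so they contain $R(\Phi)$.

\begin{lemma}\label{koszul}
The inclusion $R(\Phi)[\ell]\subseteq K(G(\Phi))$ is a chain map and induces an isomorphism in homology.
\end{lemma}

\begin{proof}
Fix $\tau\in\Phi$ and write $U=U_\tau\oplus U'$. By (G1), $\theta$ identifies $U'$ with $(A_\tau)_1$. The Koszul complex $\bigwedge U\otimes A_\tau$ is therefore the tensor product of $\bigwedge U_\tau$, with zero differential, and the Koszul resolution $\bigwedge U'\otimes A_\tau$ of $\FF$. In degree $\ell$ its only homology is the space of cycles $\bigwedge^\ell U_\tau$ at $j=\ell$. So the inclusion is a chain map. If both sides are filtered by $\dim\tau$, it induces an isomorphism on the homology of each successive quotient, and the claim follows.
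\end{proof}

A chain map is \textbf{$k$-connected} if it is bijective on $H_i$ for $i<k$ and surjective on $H_k$. Such maps are closed under composition. An injective chain map is $k$-connected exactly when its cokernel has no homology in positions $\le k$, and a surjective one exactly when its kernel has none in positions $\le k-1$.

\begin{lemma}\label{local}
Let $\rho\in\Delta_T$, so that $0\le|\rho|\le d-2\ell+1$.
\begin{itemize}
\item[(i)] If $|\rho|\le d-2\ell$, then the inclusion $R(\Psi^\rho)\subseteq C(\Psi^\rho)\otimes E$ is $(\ell-1)$-connected.
\item[(ii)] If $|\rho|=d-2\ell+1$, then $H_i(R(\Psi^\rho))=0$ for $i\le\ell-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=\lk_\Delta(\rho)$, $n=d-1-|\rho|$, and $G=G(\Psi^\rho)$. As a complex of vector spaces, $G$ is a direct sum with one summand for each monomial of $A$. A monomial with support $\sigma$ is nonzero in $A_\tau$ exactly when $\sigma\subseteq\tau$. Its summand is therefore $C(\Psi^{\rho\cup\sigma})[|\sigma|]$ if $\sigma\in L$, and zero otherwise. By \eqref{eq:links}, if $\sigma\in L$ and $\rho\cup\sigma\ne\emptyset$, then the homology of this summand is one-dimensional and lies in position $n$.

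(i) Here $n\ge2\ell-1$. Let $G^+$ be the part of $G$ of positive degree. It has homology only in position $n$, so by \eqref{eq:K} the complex $K(G^+)$ has none in positions $\le2\ell-2$. Since $G/G^+=C(\Psi^\rho)$ is concentrated in degree zero, there is an exact sequence
\[
0\longrightarrow K(G^+)\longrightarrow K(G)\longrightarrow\big(C(\Psi^\rho)\otimes E\big)[\ell]\longrightarrow0 .
\]
The surjection is thus $(2\ell-1)$-connected. On $R(\Psi^\rho)[\ell]$ it restricts to the inclusion in the statement, so Lemma~\ref{koszul} proves (i).

(ii) Here $n=2\ell-2$, the face $\rho$ is nonempty, and all colors of $L$ lie in $S$. So $G$ has homology only in its top position $n$, with one dimension for each nonzero monomial of $\FF[L]$. A fundamental cycle $z$ of $\Psi^\rho$ is an element of $H_n(G)$ of degree zero. It involves every facet of $L$, so it generates a submodule isomorphic to $\FF[L]$. Comparing dimensions in each degree gives $H_n(G)=Az\cong\FF[L]$. By \eqref{eq:K} and (G2), $K(G)$ has no homology in positions $\le2\ell-2$. Now apply Lemma~\ref{koszul}.
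\end{proof}

\section{Proof of Theorem \ref{main}}

We first pass from $R(\Psi)$ to its subcomplex $R(\Psi_S)$, and then count dimensions. We abbreviate $(\Psi^\rho)_S$ to $\Psi^\rho_S$.

\begin{proposition}\label{key}
Let $\rho\in\Delta_T$.
\begin{itemize}
\item[(i)] If $|\rho|\le d-2\ell$, then the inclusion $R(\Psi^\rho_S)\subseteq C(\Psi^\rho)\otimes E$ is $(\ell-1)$-connected.
\item[(ii)] If $\rho\neq\emptyset$, then $H_i(R(\Psi^\rho_S))=0$ for $i\le\ell-2$.
\end{itemize}
\end{proposition}

\begin{proof}
We use downward induction on $|\rho|$. If $|\rho|=d-2\ell+1$, then $\Psi^\rho_S=\Psi^\rho$ and the assertion is Lemma~\ref{local}(ii).

Let $|\rho|\le d-2\ell$. Filter $R(\Psi^\rho)$ by the number of vertices of a face that have colors in $T$. The bottom term is $R(\Psi^\rho_S)$. Since $U_\tau$ does not depend on those vertices, the other successive quotients are direct sums of the complexes
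\[
R(\Psi_S^{\rho\cup\sigma})[|\sigma|],\qquad \emptyset\ne\sigma\in\lk_\Delta(\rho)_T .
\]
By (ii) for $\rho\cup\sigma$, these have no homology in positions $\le\ell-1$. Hence the first inclusion in
\[
R(\Psi^\rho_S)\subseteq R(\Psi^\rho)\subseteq C(\Psi^\rho)\otimes E
\]
is $(\ell-1)$-connected. So is the second, by Lemma~\ref{local}(i). This proves (i). If $\rho\ne\emptyset$, then $\tilde H_i(\Psi^\rho)=0$ for $i\le\ell-2$ by \eqref{eq:links}, and (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\chi_i=\sum_{j=1}^i(-1)^{i-j}\tb_{j-1}(\Psi)$, and note that $\tb_{-1}(\Psi)=0$. Apply Proposition~\ref{key}(i) with $\rho=\emptyset$. It gives $H_i(R(\Psi_S))\cong\tilde H_i(\Psi)\otimes E$ for $i\le\ell-2$, and a surjection
\begin{equation}\label{eq:top}
H_{\ell-1}(R(\Psi_S))\longrightarrow\tilde H_{\ell-1}(\Psi)\otimes E .
\end{equation}
Let $\kappa_S$ be the dimension of the kernel of \eqref{eq:top}. By \eqref{eq:euler},
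\[
h_\ell(\Psi_S)-h_{\ell-1}(\Psi_S)=\binom{2\ell}{\ell}\chi_\ell+\kappa_S .
\]
Divide by $\binom{2\ell-1}{\ell}=\binom{2\ell-1}{\ell-1}=\frac12\binom{2\ell}{\ell}$ and average over all $S$. By Lemma~\ref{average},
\begin{equation}\label{eq:defect}
\hav_\ell(\Psi)-\hav_{\ell-1}(\Psi)-2\chi_\ell=\frac{\sum_S\kappa_S}{\binom{d}{2\ell-1}\binom{2\ell-1}{\ell}}\ \ge\ 0 .
\end{equation}
Finally, $h''_i(\Psi)/\binom di=\hav_i(\Psi)-\chi_i$ and $\chi_\ell+\chi_{\ell-1}=\tb_{\ell-1}(\Psi)$. So the left side of \eqref{eq:defect} equals $h''_\ell(\Psi)/\binom d\ell-h''_{\ell-1}(\Psi)/\binom d{\ell-1}-\tb_{\ell-1}(\Psi)$.
\end{proof}

Triangulated $2$-spheres have the WLP over every infinite field; see \cite{Wh90} and \cite[Corollary 3.5]{Mu10}. For closed $\Delta$ and $\ell=2$, the hypothesis of Theorem~\ref{main} is therefore automatic. Multiplying \eqref{eq:defect} by $d(d-1)$ gives the inequality of Theorem~\ref{two}.

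\section{The equality part of Theorem \ref{two}}

As in \cite{JMNS18}, we show that equality passes to vertex links and then apply two results of Klee and Novik.

A \textbf{gluing} identifies two facets of a balanced complex by a color-preserving bijection and deletes the resulting facet. Vertices that are identified must have no common neighbor. A gluing is a \textbf{connected sum} if the facets lie in different components, and a \textbf{handle addition} otherwise. A \textbf{stacked cross-polytopal sphere} is a connected sum of boundaries of cross-polytopes. The \textbf{balanced Walkup class} consists of the connected complexes built from such boundaries by gluings of both kinds.

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.12]{KN16}}]\label{KN}
Let $\Gamma$ be a connected balanced closed homology manifold.
\begin{itemize}
\item[(i)] If $\dim\Gamma\ge3$ and $\hav_2(\Gamma)=\hav_1(\Gamma)$, then $\Gamma$ is a stacked cross-polytopal sphere.
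\item[(ii)] If $\dim\Gamma\ge4$ and all vertex links of $\Gamma$ are stacked cross-polytopal spheres, then $\Gamma$ is in the balanced Walkup class.
\end{itemize}
\end{theorem}

\begin{lemma}\label{eqlinks}
If $\Delta$ is closed and attains equality in Theorem~\ref{main}, then every vertex link $L$ of $\Delta$ satisfies $\hav_\ell(L)=\hav_{\ell-1}(L)$.
\end{lemma}

\begin{proof}
Let $L=\lk_\Delta(v)$, and let $S$ be a set of $2\ell-1$ colors that avoids the color of $v$. By \eqref{eq:defect}, the map \eqref{eq:top} is injective. An $(\ell-1)$-cycle of $R(L_S)\subseteq R(\Delta_S)$ bounds its cone with apex $v$ in $C(\Delta)\otimes E$. Hence it is a boundary in $R(\Delta_S)$, and so it is zero, because $R(\Delta_S)$ vanishes in position $\ell$. Together with Proposition~\ref{key}(ii), this shows that $R(L_S)$ is exact. Thus $h_\ell(L_S)=h_{\ell-1}(L_S)$ by \eqref{eq:euler}, and Lemma~\ref{average} finishes the proof.
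\end{proof}

\begin{proof}[Proof of the equality part of Theorem \ref{two}]
Let $d\ge5$. If equality holds, then all vertex links are stacked cross-polytopal spheres, by Lemma~\ref{eqlinks} and Theorem~\ref{KN}(i). Now apply Theorem~\ref{KN}(ii) to each component.

Conversely, if $c$ is the number of components, the two sides of the inequality differ by
\[
2f_1-3(d-1)f_0+2d(d-1)(c-\tb_1).
\]
This expression is additive on disjoint unions. It vanishes for the cross-polytope, where $f_0=2d$ and $f_1=2d(d-1)$. A gluing lowers $f_0$ by $d$ and $f_1$ by $\binom d2$. It also lowers $c-\tb_1$ by one, since in dimensions at most one it affects homology as attaching an arc does. So gluings preserve the expression.
\end{proof}

\section{Closing remarks and open problems}

We end with two variations, on which nothing above depends, and with two questions.

\subsection{Buchsbaum complexes}
Except in Lemma~\ref{local}(ii), the proof of Theorem~\ref{main} uses only the vanishing in \eqref{eq:links}, which holds in every Buchsbaum complex. For a Cohen--Macaulay complex $L$ with colors in $S$, the top homology of $G(L)$ is the canonical module $\Omega$ of $\FF[L]$; see \cite[Section 5.7]{BH98}. Lemma~\ref{local}(ii) then holds provided that $(\Omega/\theta(U)\Omega)_\ell=0$, which is the dual WLP of \cite{JMNS18}. So the argument also yields the version of the inequality for Buchsbaum complexes in \cite[Section 6]{JMNS18}.

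\subsection{Normal pseudomanifolds}
Over $\FF=\RR$, the inequality of Theorem~\ref{two} holds for all balanced normal pseudomanifolds with $d\ge4$, as suggested in \cite[Remark 3.8]{KN16} and \cite[Section 8.2]{JMNS18}. Take $\ell=2$. Links of positive dimension are connected, which is all that the proof of Proposition~\ref{key} requires of them. It remains to check Lemma~\ref{local}.

In part (i), the splitting by monomials gives $H_i(G^+)=0$ for $i\le1$ and
\[
H_2(G^+)=\bigoplus_{\{v\}\in L_S}\tilde H_1(\Psi^{\rho\cup\{v\}})\otimes x_v\RR[x_v].
\]
Modulo $\theta(U)$ this module vanishes in degree two. By \eqref{eq:K}, $K(G^+)$ has no homology in positions $\le2$, as required. In part (ii), $L$ is a connected closed surface. The vanishing of $H_{-1}(R(L))$ and $H_0(R(L))$ for generic $\theta$ says that the graph of $L$ is generically rigid in $\RR^3$ (see \cite{TW00}). This holds for every such surface by a theorem of Fogelsanger \cite{Fo88}.

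\subsection{Open problems}
Our argument does not settle the equality case of Theorem~\ref{two} for $d=4$, where Lemma~\ref{eqlinks} gives no information. Nor does it address the conjecture of \cite{JMNS18} that the Betti numbers in Theorem~\ref{main} can be replaced by $\mu$-numbers.

\end{document}
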